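# The sharp trace-class condition for perturbations of a Riemannian metric, and one-sided scattering criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Salomonsen gave a sufficient condition for $e^{-t\Delta_g}-e^{-t\Delta_h}$ to be trace class when $g$ and $h$ have bounded curvature and are close to second order. We find the necessary and sufficient decay rate on every complete manifold. No curvature bound and no derivative of $h$ is needed, and the result holds for functions and for differential forms. We also prove a criterion for completeness of the wave operators that involves the geometry of only one of the two metrics. It contains the criteria of Hempel–Post–Weder, Güneysu–Thalmaier and Güneysu–Marot. It lowers the Hempel–Post–Weder exponent from $n+2$ to $n$, which we show is optimal.

## 1. Introduction

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold of dimension $n\ge2$. Let $\mu$ be its volume measure and $V(x,r)=\mu(B(x,r))$. We call a metric $h$ **admissible** if it is measurable and $C^{-1}g\le h\le Cg$ for some $C$. We put
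$$\delta(x)=|h-g|_g(x).$$
The $L^2$ spaces of $g$ and $h$ coincide as vector spaces, and we identify them by the identity map. Let $d$ be the closure of the exterior derivative on compactly supported smooth forms. We treat two cases together:

* the **scalar case**, $\Delta_h=d_h^*d$ on functions;
* the **Hodge case**, $\Delta_h=(d+d_h^*)^2$ on forms of all degrees.

For smooth $h$ these are the usual self-adjoint Laplacians [Ch]. We say that **the wave operators are complete** if the limits
$$W_\pm(\Delta_h,\Delta_g)=\operatorname*{s-lim}_{t\to\pm\infty}e^{it\Delta_h}e^{-it\Delta_g}P_{\rm ac}(\Delta_g)$$
exist and map the absolutely continuous subspace of $\Delta_g$ unitarily onto that of $\Delta_h$.

### Known results

In the following results both metrics are smooth, complete and quasi-isometric.

**Trace class.** Müller and Salomonsen [MS, Theorem 0.1] treat the scalar case. They assume that both metrics have bounded curvature up to order 2, and that $h-g$ and its first two covariant derivatives are $O(\beta)$, with $\beta$ of "moderate decay". They prove that $e^{-t\Delta_g}-e^{-t\Delta_h}$ is trace class if
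$$\beta^{b/3}\in L^1,\qquad \beta^{a/3}\,\tilde\imath^{-n(n+2)/2}\in L^\infty,\qquad a+b=2,\quad b\ge1. \tag{1}$$
Here $\tilde\imath$ is the truncated injectivity radius. Related results in more special geometries [Ei, Al] also control derivatives of the perturbation.

**Wave operators on functions.** Three later criteria give completeness, though not the trace-class property, without derivatives of $h-g$.

* Hempel, Post and Weder [HPW] assume $\int\delta\,r_0^{-(n+2)}d\mu<\infty$. Here $r_0:M\to(0,1]$ is continuous, and *both* metrics satisfy
$$\operatorname{inj}\ge r_0(x)\quad\text{and}\quad\operatorname{Ric}\ge-r_0(x)^{-2}\qquad\text{on }B(x,r_0(x)). \tag{2}$$
* Güneysu and Thalmaier [GT] assume $\int\delta(x)\Psi_j(x)\sup_yp^j_t(x,y)\,d\mu(x)<\infty$ for *both* $j=g,h$. Here $p_t^j$ is the heat kernel, and $\Psi_j\ge1$ is determined by $t$ and a local lower Ricci bound. If both Ricci curvatures are bounded below, $\int\delta(x)V(x,1)^{-1}d\mu<\infty$ suffices.
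* Güneysu and Marot [GM] show that the last condition suffices if the negative parts of *both* Ricci curvatures are in the Kato class.

**Wave operators on forms.** Bei, Güneysu and Müller [BGM] treat conformal changes, and Baumgarth [Ba] treats general changes. Both require first-order control of the perturbation and curvature conditions.

On $\mathbb R^n$, rough perturbations of media of size $O(|x|^{-n-\varepsilon})$ were treated by Yafaev [Ya].

### New results

A **weight** is a bounded Borel function $\beta:M\to(0,\infty)$ such that, for some $C$, we have $\beta(x)\le C\beta(y)$ whenever $\operatorname{dist}(x,y)\le1$. Functions of moderate decay are weights [MS, §1]. Let $p_t(x,y)$ be the heat kernel of $\Delta_g$, and put $p_t(x)=\operatorname{tr}p_t(x,x)$.

**Theorem A.** *Let $(M,g)$ be any complete manifold and $\beta$ a weight. In the scalar case, and in the Hodge case, the following are equivalent.*

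*(a) $\int_M\beta\,p_t\,d\mu<\infty$ for all $t>0$.*

*(b) For every admissible $h$ with $\delta=O(\beta)$, the operator $e^{-t\Delta_g}-e^{-t\Delta_h}$ is trace class for all $t>0$.*

*(c) The same holds for every smooth admissible $h$ with $\delta\le\beta$.*

Let $\mathcal R$ denote $\operatorname{Ric}_g$ in the scalar case. In the Hodge case let it denote the Weitzenböck endomorphism $\Delta_g-\nabla^*\nabla$, which equals $\operatorname{Ric}_g$ on 1-forms. If $\mathcal R$ is bounded below, then $p_t(x)\asymp V(x,1)^{-1}$ for each fixed $t$. This follows from the Li–Yau bounds [LY, SC] and, for forms, semigroup domination [Gü]. Condition (a) then reads
$$\int_M\frac{\beta(x)}{V(x,1)}\,d\mu(x)<\infty. \tag{3}$$

Theorem A contains [MS, Theorem 0.1]. Indeed, (1) gives $\int\beta^{2/3}\tilde\imath^{-n(n+2)/2}d\mu<\infty$. This implies (3), because $\beta$ and $\tilde\imath$ are bounded and $V(x,1)\ge c\,\tilde\imath(x)^n$ by Günther's inequality. For $\beta$ a function of the distance $s$ to a point, the conditions compare as follows.

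| Geometry | Decay required by (1) | Exact condition |
|---|---|---|
| cylindrical ends | $\int^\infty\beta^{2/3}ds<\infty$ | $\int^\infty\beta\,ds<\infty$ |
| cusps of bounded curvature | exponential | $\int^\infty\beta\,ds<\infty$ |
| bounded geometry | $\beta^{2/3}\in L^1(M)$ | $\beta\in L^1(M)$ |

For the wave operators no weight is needed. Let $\Pi_\lambda=1_{[0,\lambda]}(\Delta_g)$, let $(\phi_i)$ be an orthonormal basis of its range, and put
$$e_\lambda(x)=\sum_i\big(|\phi_i(x)|^2+|d\phi_i(x)|^2\big).$$
This spectral function depends only on $g$.

**Theorem B.** *Let $h$ be admissible, and suppose that $\int_M\delta\,e_\lambda\,d\mu<\infty$ for all $\lambda>0$. Then the wave operators are complete. This holds in the scalar case and in the Hodge case.*

**Corollary C.** *For admissible $h$, each of the following conditions implies that the wave operators are complete.*

*(i) There is a measurable $r:M\to(0,1]$ with $\mathcal R\ge-r(x)^{-2}$ on $B(x,r(x))$ for all $x$, and*
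$$\int_M\frac{\delta(x)}{V(x,r(x))}\,d\mu(x)<\infty .$$

*(ii) $\delta=O(\beta)$ for a weight $\beta$ with $\int\beta\,p_t\,d\mu<\infty$ for one $t>0$.*

*(iii) For one $t>0$, $\iint\delta(x)\big(|p_t(x,y)|^2+|d_xp_t(x,y)|^2\big)\,d\mu(y)\,d\mu(x)<\infty$.*

None of these conditions restricts the curvature or the regularity of $h$. They improve the known criteria as follows.

* If $g$ satisfies (2), the harmonic radius bound in [HPW, §2] gives $V(x,r_0(x))\ge c\,r_0(x)^n$. By (i), in the scalar case **$\int\delta\,r_0^{-n}d\mu<\infty$ suffices, with (2) required only for $g$**.
* In the scalar case, the $y$-integral in (iii) is at most $2\Psi_g(x)\sup_yp_t(x,y)$ by the gradient estimate of [GT]. Under the Kato condition for $g$ it is at most $C/V(x,1)$ for a suitable $t$ [GM]. So **the hypotheses of [GT] and [GM] are needed for only one metric**.
* For forms, **no control of $\nabla^h-\nabla^g$ is needed**. To my knowledge these are the first zeroth-order criteria for the Hodge Laplacian on general manifolds.

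Condition (i) is sharp in the following two senses.

**Proposition D** (scalar case).

*(1) For each $n\ge2$ there are smooth complete quasi-isometric metrics $g,h$ on $\mathbb R\times\mathbb T^{n-1}$, both satisfying (2), such that $\sigma_{\rm ac}(\Delta_g)\ne\sigma_{\rm ac}(\Delta_h)$, although*
$$\int\delta\,r_0^{-n+\eta}\,d\mu<\infty\ \text{ for all }\eta>0,\qquad\int\frac{\delta(x)}{V(x,1)}\,d\mu<\infty .$$

*(2) Let $M=\mathbb R\times Y$ be a Riemannian product with $Y$ closed. Let $\beta:[1,\infty)\to(0,\infty)$ be continuous and nonincreasing, with $\beta(s)=O(1/s)$ and $\int_1^\infty\beta=\infty$. Then $W_+$ fails to exist for some smooth admissible $h$ with $\delta(s,y)\le2\beta(1+|s|)$.*

We do not claim that the hypothesis of Theorem B is necessary on each individual manifold. On $\mathbb R^n$, for example, short-range methods allow slower decay.

The main new tool is Lemma 1. It transfers Schatten-class bounds from the spectral projections of $g$ to those of $h$.

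## 2. Changing the inner product of a Hilbert complex

We use the framework of Hilbert complexes and perturbed Hodge–Dirac operators [BL, AKM]. We write $\mathfrak S_1$ and $\mathfrak S_2$ for the trace and Hilbert–Schmidt classes, with norms $\|\cdot\|_1$ and $\|\cdot\|_2$.

Let $\mathcal H$ be a separable complex Hilbert space with two inner products, linear in the first variable, related by
$$\langle u,v\rangle_h=\langle Au,v\rangle_g,\qquad\kappa^{-1}\le A\le\kappa .$$
Norms refer to $g$ unless marked otherwise. Put
$$S=A-1,\qquad b(u,v)=\langle u,v\rangle_h-\langle u,v\rangle_g=\langle Su,v\rangle_g .$$
Exchanging $g$ and $h$ replaces $S$ by $-A^{-1}S$ and preserves $\kappa$.

Let $\partial$ be a closed, densely defined operator with $\operatorname{Ran}\partial\subset\ker\partial$. For $j\in\{g,h\}$, let $\partial_j^*$ be its $j$-adjoint, and let $Z_j$ be the $j$-orthogonal projection onto $\ker\partial$. In the decomposition $\mathcal H=\ker Z_j\oplus\ker\partial$,
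$$D_j:=\partial+\partial_j^*=\begin{pmatrix}0&T_j^*\\T_j&0\end{pmatrix},$$
with $T_j$ closed and densely defined. Hence $D_j$ is $j$-self-adjoint, and
$$\partial=D_j(1-Z_j),\qquad\partial_j^*=D_jZ_j,\qquad\partial_h^*=A^{-1}\partial_g^*A. \tag{4}$$
Also $\|D_ju\|_j^2=\|\partial u\|_j^2+\|\partial_j^*u\|_j^2$. Bounded Borel functions of $D_j^2$ commute with $Z_j$, $\partial$ and $\partial_j^*$. This applies in particular to
$$E_j(\lambda)=1_{[-\lambda,\lambda]}(D_j).$$

For $u\in\operatorname{Dom}D_g$ and $v\in\operatorname{Dom}D_h$ we have $\langle u,\partial_h^*v\rangle_h=\langle\partial u,v\rangle_h$ and $\langle u,\partial v\rangle_g=\langle\partial_g^*u,v\rangle_g$. This gives a first-order analogue of the decomposition formula of [HPW]:
$$\langle u,D_hv\rangle_h-\langle D_gu,v\rangle_h=b(u,\partial v)-b(\partial_g^*u,v). \tag{5}$$

**Lemma 1 (transfer).** *Let $c_0=12\kappa^4$, $\lambda>0$ and $p\in\{1,2\}$. If $SE_g(c_0\lambda)\in\mathfrak S_p$, then*
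$$\|(1-E_g(c_0\lambda))E_h(\lambda)\|_p\le12\kappa^3\,\|SE_g(c_0\lambda)\|_p .$$
*Consequently, for every bounded operator $G$ from $\mathcal H$ to a Hilbert space,*
$$\|GE_h(\lambda)\|_p\le\kappa\|GE_g(c_0\lambda)\|_p+12\kappa^3\|G\|\,\|SE_g(c_0\lambda)\|_p. \tag{6}$$

*Proof.* As in the Davis–Kahan method [DK], we derive a linear equation for the product of the two projections. Put
$$P=E_g(c_0\lambda),\quad Q=1-P,\quad F=E_h(\lambda),\quad Z=Z_g,\quad X=QF,\quad Y=QSPF .$$
Then $\|F\|\le\kappa$, $\|Y\|_p\le\kappa\|SP\|_p$, and $QAF=QAX+Y$.

Let $R=D_g^{-1}Q$, so that $R=RQ=QR$ and $\|R\|\le(c_0\lambda)^{-1}$. The operators $K_1=\partial F$ and $K_2=\partial_h^*F$ satisfy $K_i=FK_i$ and $\|K_i\|\le\kappa\lambda$. By (4),
$$(1-Z)X=R\,\partial F=RXK_1,$$
$$ZQAF=R\,\partial_g^*AF=RAK_2=R\,(QAF)K_2 .$$
Substitute $QAF=QAX+Y$ in the second identity and add the first. This gives
$$NX=RXK_1+RAXK_2+RYK_2-ZY, \tag{7}$$
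where $N=(1-Z)+ZQA$ acts on $Q\mathcal H$.

The operator $N$ is triangular with respect to $Q\mathcal H=(1-Z)Q\mathcal H\oplus ZQ\mathcal H$. Its diagonal entries are the identity and a compression of $A$, which is at least $\kappa^{-1}$. Its off-diagonal entry has norm at most $\kappa$. So $N$ is invertible, with $\|N^{-1}\|\le1+\kappa+\kappa^2\le3\kappa^2$.

Thus (7) reads $X=\mathcal L(X)+X_0$, where
$$\mathcal L(X)=N^{-1}(RXK_1+RAXK_2),\qquad X_0=N^{-1}(RYK_2-ZY).$$
The map $\mathcal L$ has norm at most $3\kappa^2(\kappa+\kappa^2)/c_0\le\frac12$, both on bounded operators and on $\mathfrak S_p$. Since $X$ is bounded, $X=\sum_{k\ge0}\mathcal L^kX_0$. Since $\|X_0\|_p\le6\kappa^3\|SP\|_p$, the series converges in $\mathfrak S_p$ and gives the first bound. Finally, (6) follows from $GF=GPF+GX$. ∎

**Proposition 2.** *If $Se^{-tD_g^2}\in\mathfrak S_1$ for all $t>0$, then $e^{-tD_g^2}-e^{-tD_h^2}\in\mathfrak S_1$ for all $t>0$.*

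*Proof.* For every $\varepsilon>0$ we have $\|SE_g(\lambda)\|_1\le e^{\varepsilon\lambda^2}\|Se^{-\varepsilon D_g^2}\|_1$. By (6) with $G=S$, it follows that $\|SE_h(\lambda)\|_1\le C_\varepsilon e^{\varepsilon c_0^2\lambda^2}$. Split the spectrum of $|D_h|$ into unit intervals and choose $\varepsilon<t/c_0^2$. Then
$$\|Se^{-tD_h^2}\|_1\le\kappa\sum_{k\ge1}e^{-t(k-1)^2}\|SE_h(k)\|_1<\infty .$$
The operator $S'=A^{-1}S$ satisfies $b(u,v)=\langle S'u,v\rangle_h$, so it is $h$-self-adjoint. Hence $S'e^{-tD_g^2}$ and $e^{-tD_h^2}S'$ are trace class.

For $\operatorname{Im}z=\pm1$ let $R_j(z)=(D_j-z)^{-1}$. Apply (5) to $u=R_g(z)\phi$ and $v=R_h(\bar z)\psi$. With $\dagger$ denoting the $h$-adjoint, we obtain
$$R_g(z)-R_h(z)=\big(\partial R_h(\bar z)\big)^\dagger S'R_g(z)-R_h(z)\,S'\,\partial_g^*R_g(z).$$
The factors to the left of $S'$ commute with $e^{-tD_h^2}$, and those to the right commute with $e^{-tD_g^2}$. All of them are norm continuous in $z$, with norm $O(1+|z|)$. Therefore
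$$(R_g(z)-R_h(z))e^{-tD_g^2}\quad\text{and}\quad e^{-tD_h^2}(R_g(z)-R_h(z))$$
are continuous $\mathfrak S_1$-valued functions of polynomial growth.

Let $\Theta_t=e^{-tD_g^2}-e^{-tD_h^2}$, and let $\Gamma$ be the positively oriented boundary of the strip $|\operatorname{Im}z|<1$. By Cauchy's formula,
$$\Theta_t=-\frac1{2\pi i}\int_\Gamma e^{-tz^2}\big(R_g(z)-R_h(z)\big)\,dz .$$
So $\Theta_te^{-tD_g^2}$ and $e^{-tD_h^2}\Theta_t$ are trace class. Their sum is $\Theta_{2t}$. ∎

**Proposition 3.** *Let $G$ be a bounded operator with $|b(u,v)|\le C\|Gu\|\|Gv\|$. Suppose $GE_g(\lambda)\in\mathfrak S_2$ for all $\lambda$. Then the wave operators $W_\pm(D_h^2,D_g^2)$ are complete.*

*Proof.* The bound on $b$ gives $S=G^*LG$ with $L$ bounded. So $SE_g(\lambda)\in\mathfrak S_2$, and (6) shows that $GE_h(\lambda)\in\mathfrak S_2$ for all $\lambda$. The hypotheses are therefore symmetric in $g$ and $h$. In particular, Lemma 1 with the roles exchanged shows that $(1-E_h(c_0\lambda))E_g(\lambda)$ is compact.

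The rest follows the Belopol'skii–Birman scheme [RS, §XI.3]. We use Pearson's theorem [Pe]: if $H_0,H_1$ are self-adjoint in two Hilbert spaces, $J$ is bounded, and $H_1J-JH_0$ is trace class, then $e^{itH_1}Je^{-itH_0}P_{\rm ac}(H_0)$ converges strongly as $t\to\pm\infty$.

Write $E=E_g(\lambda)$, $F=E_h(c_0\lambda)$, $J=FE$ and $K=D_hJ-JD_g$. By (5),
$$\langle Ku,v\rangle_h=\langle LGEu,\,G\partial Fv\rangle-\langle LG\partial_g^*Eu,\,GFv\rangle .$$
The operators $GE$, $GF$, $G\partial F=(GF)(\partial F)$ and $G\partial_g^*E=(GE)(\partial_g^*E)$ are Hilbert–Schmidt. Hence $K\in\mathfrak S_1$. Since $K=FKE$, also
$$D_h^2J-JD_g^2=D_hK+KD_g\in\mathfrak S_1 .$$
So Pearson's theorem applies to $J$.

The operator $E-J$ is compact, and $e^{-itD_g^2}P_{\rm ac}(D_g^2)\to0$ weakly. Hence $W_\pm(D_h^2,D_g^2)$ exists on $\operatorname{Ran}E_g(\lambda)$ for every $\lambda$, and so on all of $\mathcal H$.

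Let $u\in\operatorname{Ran}E$ be absolutely continuous, and put $u_t=e^{-itD_g^2}u$. Since $GE$ is compact,
$$\big|\|u_t\|_h^2-\|u\|_g^2\big|\le C\|GEu_t\|^2\to0 .$$
So $W_\pm(D_h^2,D_g^2)$ is isometric on the absolutely continuous subspace. By the intertwining property, its range lies in $\operatorname{Ran}P_{\rm ac}(D_h^2)$. By symmetry $W_\pm(D_g^2,D_h^2)$ exists, and the chain rule gives $W_\pm(D_h^2,D_g^2)W_\pm(D_g^2,D_h^2)=P_{\rm ac}(D_h^2)$. This proves completeness. ∎

## 3. Estimates for the background metric

In this section $\Delta=\Delta_g$.

Let $\beta$ be a weight with constant $C>1$. Chaining along geodesics gives $\beta(y)\le C^{1+\operatorname{dist}(x,y)}\beta(x)$. So the function $\sup_y\beta(y)C^{-\operatorname{dist}(x,y)}$ lies between $\beta$ and $C\beta$, and its logarithm is Lipschitz. Replacing $\beta$ by a small multiple of this function, **we assume from now on that weights satisfy $\beta\le\frac12$ and that $\log\beta$ is Lipschitz.**

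**Lemma 4.** *For every weight $\beta$ and every $t>0$, we have $\|\beta e^{-3t\Delta}\|_1\le C_{t,\beta}\int\beta\,p_{2t}\,d\mu$.*

*Proof.* For $i\ge0$ let $\chi_i$ be the indicator function of $\{e^{-i-1}<\beta\le e^{-i}\}$. Put
$$T_{ij}=\chi_ie^{-t\Delta}\chi_j,\qquad N_i=\|\chi_ie^{-t\Delta}\|_2^2=\int\chi_i\,p_{2t}\,d\mu .$$
Then $\|T_{ij}\|_2^2\le\min(N_i,N_j)$.

We use the Davies–Gaffney estimate $\|1_Ue^{-t\Delta}1_{U'}\|\le e^{-\operatorname{dist}(U,U')^2/4t}$. It holds for functions and forms on every complete manifold, by finite propagation speed [Ch, CGT]. Since $\log\beta$ is Lipschitz, the $i$-th and $j$-th sets are at distance at least $c(|i-j|-1)$. Hence $\|T_{ij}\|\le Ce^{-\alpha(i-j)^2}$ for some $\alpha>0$.

In the strong topology,
$$\beta e^{-3t\Delta}=\lim_{L\to\infty}\sum_{i,j,k,l\le L}\beta\,T_{ij}T_{jk}T_{kl}.$$
For a given term let $m=\max(|i-j|,|j-k|,|k-l|)$. Estimate a factor attaining this maximum in operator norm, and the other two in Hilbert–Schmidt norm. Each factor carries the index $j$ or $k$, so
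$$\|\beta T_{ij}T_{jk}T_{kl}\|_1\le Ce^{-i}e^{-\alpha m^2}(N_j+N_k)\le Ce^{2m-\alpha m^2}\big(e^{-j}N_j+e^{-k}N_k\big).$$
For fixed $m$ and fixed $j$ (or fixed $k$) there are at most $(2m+1)^3$ terms. So the sum of the trace norms is at most $C\sum_je^{-j}N_j\le C'\int\beta\,p_{2t}\,d\mu$. ∎

**Lemma 5.** *Let $w$ be a weight, $p\in\{1,2\}$, and $f$ a Borel function with $(1+s)f(s)$ bounded on $[0,\infty)$. In the scalar case, if $wf(\Delta)$ and $w\Delta f(\Delta)$ belong to $\mathfrak S_p$, then so does $w\,d\,f(\Delta)$.*

*Proof.* We have $|dw|\le cw$. For $u\in\operatorname{Dom}\Delta$, testing $\Delta u$ against $w^2u\in W^{1,2}(M)$ gives Caccioppoli's inequality
$$\|w\,du\|^2\le\|w\Delta u\|\|wu\|+2c\|w\,du\|\|wu\| .$$
Hence $\|w\,du\|\le C(\|wu\|+\|w\Delta u\|)$. So $w\,d\,f(\Delta)$ is the composition of $u\mapsto(wf(\Delta)u,\,w\Delta f(\Delta)u)$ with a bounded operator. ∎

**Lemma 6.** *If $0<r\le1$ and $\mathcal R\ge-r^{-2}$ on $B(x,r)$, then $e_\lambda(x)\le C_n(1+\lambda)e^{2\lambda}/V(x,r)$.*

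*Proof.* We use the parabolic mean value inequality ([LT, §1], [SC, §5], together with Bishop–Gromov comparison). It states the following. If $\operatorname{Ric}\ge-r^{-2}$ on $B(x,r)$, and a smooth function $F\ge0$ satisfies $(\partial_s+\Delta)F\le0$ on $B(x,r)\times[-r^2,0]$, then
$$F(x,0)\le\frac{C_n}{r^2V(x,r)}\int_{-r^2}^0\int_{B(x,r)}F\,d\mu\,ds .$$

Let $\omega$ be a form in the spectral subspace $[0,\lambda]$ of the Hodge Laplacian. In the scalar case, take $\omega$ of degree 0 or 1. Then $\omega_s=e^{-s\Delta}\omega$ is defined and smooth for all real $s$, and $\|\omega_s\|\le e^\lambda\|\omega\|$ for $s\ge-1$. By the Bochner–Weitzenböck formula,
$$(\partial_s+\Delta)|\omega_s|^2\le2r^{-2}|\omega_s|^2\quad\text{on }B(x,r).$$
Taking $F=e^{-2s/r^2}|\omega_s|^2$ gives
$$|\omega(x)|^2\le C_ne^{2\lambda}V(x,r)^{-1}\|\omega\|^2 .$$

For $\phi\in\operatorname{Ran}\Pi_\lambda$ this applies to $\omega=\phi$ and to $\omega=d\phi$, and $\|d\phi\|^2\le\lambda\|\phi\|^2$. So each component of $\phi(x)$ and $d\phi(x)$ is a linear functional on $\operatorname{Ran}\Pi_\lambda$ with squared norm at most $C_n(1+\lambda)e^{2\lambda}/V(x,r)$. By Parseval's identity, $e_\lambda(x)$ is the sum of these finitely many squared norms. ∎

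## 4. Proofs of the sufficient conditions

For admissible $h$, the pointwise inner products and volume densities of $g$ and $h$ differ by $O(\delta)$. Hence, for $L^2$ forms $u,v$,
$$|\langle u,v\rangle_h-\langle u,v\rangle_g|\le C\int\delta\,|u||v|\,d\mu. \tag{8}$$
We now place both cases in the setting of §2. Let $w\ge0$ be a bounded function.

*Hodge case.* Take $\mathcal H$ to be the space of $L^2$ forms, $\partial=d$, and $G_w$ multiplication by $w$. Then $D_j^2=\Delta_j$.

*Scalar case.* Take $\mathcal H=L^2(M)\oplus W^{1,2}(M)$, with
$$\|(u,v)\|_j^2=\|u\|_j^2+\|v\|_j^2+\|dv\|_j^2 .$$
Put $\partial(u,v)=(0,u)$ for $u,v\in W^{1,2}(M)$, and $G_w(u,v)=(wu,wv,w\,dv)$. Here $T_j$ is the identity map from $W^{1,2}\subset L^2$ onto $W^{1,2}$, so $T_j^*T_j=\Delta_j+1$. Since $f(T_jT_j^*)T_ju=T_jf(T_j^*T_j)u$ for bounded Borel $f$, we get
$$f(D_j^2)(u,v)=\big(f(\Delta_j+1)u,\ f(\Delta_j+1)v\big).$$
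The inclusion $W^{1,2}\subset L^2$ is bounded. So $G_wf(D_g^2)\in\mathfrak S_p$ whenever $wf(\Delta_g+1)$ and $w\,d\,f(\Delta_g+1)$ are in $\mathfrak S_p$ on $L^2(M)$. The heat operators and wave operators of the $D_j^2$ respect the direct sum. The conclusions of Propositions 2 and 3 therefore pass to the first summand. The shift by 1 affects neither conclusion.

In both cases (8) gives, for $\phi,\psi\in\mathcal H$,
$$|b(\phi,\psi)|\le C\|G_{\sqrt\delta}\,\phi\|\,\|G_{\sqrt\delta}\,\psi\|,\qquad\|S\phi\|\le C\|G_\delta\phi\|. \tag{9}$$

**Proof of Theorem A, (a)⇒(b).** By Lemma 4, $\beta e^{-t\Delta_g}\in\mathfrak S_1$ for all $t>0$. Hence also
$$\beta\Delta_ge^{-t\Delta_g}=(\beta e^{-t\Delta_g/2})(\Delta_ge^{-t\Delta_g/2})\in\mathfrak S_1 .$$
In the scalar case, Lemma 5 now gives $\beta\,d\,e^{-t\Delta_g}\in\mathfrak S_1$. So in both cases $G_\beta e^{-tD_g^2}\in\mathfrak S_1$ for all $t>0$. By (9) and $\delta=O(\beta)$, the operator $S$ is a bounded operator times $G_\beta$. Proposition 2 applies. ∎

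**Proof of Theorem B.** We have
$$\int\delta\,e_\lambda\,d\mu=\|\sqrt\delta\,\Pi_\lambda\|_2^2+\|\sqrt\delta\,d\,\Pi_\lambda\|_2^2. \tag{10}$$
So $G_{\sqrt\delta}E_g(\lambda)\in\mathfrak S_2$ for all $\lambda$. By (9), Proposition 3 applies. ∎

**Proof of Corollary C.** We check that (10) is finite. Under (i), this is Lemma 6. Under (iii), it follows from $\Pi_\lambda=e^{-t\Delta_g}(e^{t\Delta_g}\Pi_\lambda)$, where the second factor is bounded.

Under (ii), we have $\|\sqrt\beta\,\Pi_\lambda\|_2^2\le e^{t\lambda}\int\beta\,p_t\,d\mu<\infty$. In the scalar case, Lemma 5 with $w=\sqrt\beta$ handles the second term of (10). In the Hodge case, use $d\,\Pi_\lambda=\Pi_\lambda(d\,\Pi_\lambda)$. ∎

## 5. Necessity in Theorem A

The implication (b)⇒(c) is trivial. To prove (c)⇒(a), suppose that $\int\beta\,p_t\,d\mu=\infty$ for some $t$. We construct a diffeomorphism $\Phi$ such that $h=\Phi^*g$ satisfies $\delta\le\beta$ and $e^{-t\Delta_h}-e^{-t\Delta_g}\notin\mathfrak S_1$.

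**A lower bound for the trace norm.** If a trace-class operator $K$ has a continuous kernel, then $\int|\operatorname{tr}K(x,x)|\,d\mu\le\|K\|_1$. To see this, partition a compact set, up to a null set, into small Borel sets $U$ of positive measure. Using finitely many continuous local orthonormal frames $(\theta_a)$, form the orthonormal system $\psi=\mu(U)^{-1/2}1_U\theta_a$. Then use $\sum|\langle K\psi,\psi\rangle|\le\|K\|_1$ and let the mesh tend to zero.

Let $h=\Phi^*g$ be admissible and $\rho=d\mu_h/d\mu$. Then $e^{-t\Delta_h}=\Phi^*e^{-t\Delta_g}(\Phi^*)^{-1}$. Its kernel with respect to $\mu$ is continuous, with diagonal trace $\rho\cdot(p_t\circ\Phi)$. Therefore
$$\|e^{-t\Delta_h}-e^{-t\Delta_g}\|_1\ge\int_M|\rho\cdot(p_t\circ\Phi)-p_t|\,d\mu. \tag{11}$$

**Construction of $\Phi$.** Choose a locally finite cover by coordinate balls $O_j$, each relatively compact in a chart where $\frac12\le(g_{ab})\le2$. The open sets $U_j=O_j\setminus\bigcup_{i<j}\overline{O_i}$ are disjoint and cover $M$ up to a null set. Discard the empty ones. For a small constant $\varepsilon=\varepsilon(n)>0$, choose $\chi_j\in C_c^\infty(U_j)$ with
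$$0\le\chi_j\le\varepsilon\beta,\qquad\int\chi_j\,p_t\,d\mu\ge\frac\varepsilon2\int_{U_j}\beta\,p_t\,d\mu .$$
In the coordinates of $O_j$, with $\mathbf e_1$ the first basis vector, put
$$\Phi_j(x)=x+\omega^{-1}\chi_j(x)\sin(\omega x_1)\,\mathbf e_1 .$$
As $\omega\to\infty$, uniformly on $U_j$,
$$\Phi_j\to\mathrm{id},\qquad D\Phi_j=1+\chi_j\cos(\omega x_1)\,\mathbf e_1\otimes \mathbf e_1+o(1).$$
For large $\omega$, the map $\Phi_j$ has positive derivative along each $x_1$-line and is the identity outside $\operatorname{supp}\chi_j$. So it is a diffeomorphism of $U_j$.

Since $\inf_{U_j}\beta>0$, for small $\varepsilon(n)$ and large $\omega$ we have
$$|\Phi_j^*g-g|_g\le C_n\chi_j+o(1)\le\beta\quad\text{on }U_j .$$
The volume density of $\Phi_j^*g$ is $\rho=1+\chi_j\cos(\omega x_1)+o(1)$. Hence
$$\int_{U_j}|\rho\cdot(p_t\circ\Phi_j)-p_t|\,d\mu\longrightarrow\frac2\pi\int\chi_j\,p_t\,d\mu .$$
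Fix $\omega=\omega_j$ so large that these properties hold and the left side is at least $\frac12\int\chi_jp_t\,d\mu$.

By local finiteness, the $\Phi_j$ glue to a diffeomorphism $\Phi$ of $M$. The smooth metric $h=\Phi^*g$ has $\delta\le\beta\le\frac12$, so it is admissible. The right side of (11) is at least $\frac\varepsilon4\int\beta\,p_t\,d\mu=\infty$. This completes the proof of Theorem A. ∎

**Remark.** Derivative bounds of the kind assumed in [MS] do not weaken the condition in general. On flat $\mathbb R^m\times\mathbb T^{n-m}$, take
$$\Phi(x)=x+\varepsilon\sum_{\nu\in\mathbb Z^m\times\{0\}}\beta(\nu)\chi(x-\nu)\,\mathbf e_1,$$
with $\chi$ a fixed bump function of small support. Every derivative of $\Phi^*g-g$ is $O(\beta)$. Since $p_t$ is constant, the right side of (11) is a positive multiple of $\sum_\nu\beta(\nu)$. This is infinite unless $\beta\in L^1$.

## 6. Proof of Proposition D

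### Part (1)

The example is a cusp with a sequence of thin necks. It imitates the $\delta'$ Kronig–Penney model.

**Construction.** Let $m=n-1$. Define $\epsilon_k=e^{-k^2}$ if $m=1$, and $\epsilon_k^{m-1}=k^4e^{-mk}$ if $m\ge2$. Put $\ell_k=e^{mk}\epsilon_k^m$. Then $\ell_k/\epsilon_k$ equals $e^k$ or $k^4$ respectively, and
$$\epsilon_k\le\ell_k=o(e^{-k}),\qquad\frac{\epsilon_k}{\ell_k}\log\frac1{\epsilon_k}=O(k^{-3}),\qquad\sum_k\frac{\ell_k}{\epsilon_k}\,\epsilon_k^\eta<\infty\quad(\eta>0). \tag{12}$$
For large integers $k$ let $I_k=[k,k+\ell_k]$ and $J_k=[k-e^{-k},k+e^{-k}]$. Choose a smooth even function $f>0$ on $\mathbb R$ with these properties:

* $f(s)=e^{-s}$ for large $s$ outside the $J_k$;
* $f=\epsilon_k$ on $I_k$, and $f\asymp\epsilon_k+\operatorname{dist}(s,I_k)$ on $J_k$;
* $|f'|+|ff''|\le C$.

To obtain $f$ on $J_k$, take $\epsilon_k\theta(\operatorname{dist}(s,I_k)/\epsilon_k)$, where $\theta\ge1$ is smooth, $\theta=1$ near $0$, and $\theta(\tau)=\tau$ for $\tau\ge2$. Join it to $e^{-s}$ by a cutoff on $\frac12e^{-k}\le|s-k|\le e^{-k}$.

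Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. Let $a(s)=1+\chi((|s|-k)/\ell_k)$ on $\pm I_k$, and $a=1$ elsewhere. With $g_{\mathbb T}$ flat, put
$$g=ds^2+f^2g_{\mathbb T},\qquad h=a^2ds^2+f^2g_{\mathbb T}.$$
Thus $h$ is obtained from $g$ by doubling the length of each flat neck $\pm I_k\times\mathbb T^m$.

**Geometry.** Both metrics have sectional curvature $O(f^{-2})$. Rescale lengths by $f(s_0)^{-1}$ near $s=s_0$. Then a slab of fixed width has uniformly bounded curvature and is uniformly bi-Lipschitz to a fixed flat slab. By the Cheeger–Gromov–Taylor estimate [CGT, §4], the injectivity radii are at least $cf$. Since $f$ is bounded and Lipschitz, (2) holds for both metrics with $r_0=c'f$.

The function $\delta$ is bounded and supported on the necks. On the $k$-th neck we have $V(x,1)\ge ce^{-mk}$. By (12),
$$\int\delta\,r_0^{-n+\eta}d\mu\le C\sum_k\ell_k\epsilon_k^{\eta-1}<\infty,\qquad\int\frac{\delta}{V(\cdot,1)}\,d\mu\le C\sum_k\ell_k^2<\infty .$$

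**Reduction to an ODE.** Decompose into Fourier modes on the torus and into even and odd functions of $s$. Each nonzero mode has a potential $cf^{-2}\to\infty$, hence discrete spectrum. The zero mode gives the Sturm–Liouville equation
$$-(a^{-1}f^mu')'=\lambda af^mu$$
in $L^2((0,\infty),af^mds)$, with a Dirichlet or Neumann condition at $0$. For $g$, read $a\equiv1$. Set $\gamma=1$ for $g$ and $\gamma=2$ for $h$.

With $v=e^{ms}a^{-1}f^mu'$, the equation becomes
$$u'=a(e^sf)^{-m}v,\qquad v'=mv-\lambda a(e^sf)^mu .$$
For large $s$ outside the $J_k$, the coefficient matrix is $N=\begin{pmatrix}0&1\\-\lambda&m\end{pmatrix}$. On $J_k$, the coefficients of the second equation are bounded uniformly in $k$. For the first equation, (12) gives
$$\int_{J_k}a(e^sf)^{-m}ds=\gamma+O(\ell_k)+O\Big(e^{-mk}\epsilon_k^{1-m}\log\frac1{\epsilon_k}\Big)=\gamma+O(k^{-3}).$$
Put $U_k=e^{-mk/2}(u,v)(k-\frac12)$. By Duhamel's formula,
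$$U_{k+1}=\big(A_\gamma+O(k^{-3})\big)U_k,\qquad A_\gamma=e^{-m/2}e^{N/2}\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}e^{N/2}.$$
Moreover,
$$\int_{k-1/2}^{k+1/2}|u|^2af^mds\asymp|U_k|^2. \tag{13}$$
The upper bound holds because the transfer matrices within this interval are uniformly bounded and $f\le Ce^{-k}$ there. The lower bound comes from the constant-coefficient equation on $[k-\frac12,k-\frac14]$.

**The spectra differ.** Write $\lambda=m^2/4+\xi^2$ with $\xi>0$. Since $(N-m/2)^2=-\xi^2$,
$$\det A_\gamma=1,\qquad\operatorname{tr}A_\gamma=2\cos\xi-\gamma\lambda\,\frac{\sin\xi}\xi .$$
Now $\operatorname{tr}A_1$ equals $2$ at $\xi=2\pi$ and is less than $-2$ at $\xi=5\pi/2$. At the first intermediate point where it equals $-2$, we have $\operatorname{tr}A_2<-2$. So just to the left of that point there is an open interval $\Lambda$ of energies on which $|\operatorname{tr}A_1|<2$ and $\operatorname{tr}A_2<-2$.

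For $\lambda\in\Lambda$, the matrix $A_\gamma$ has distinct eigenvalues $\zeta^{\pm1}$, with eigenvectors $w_\pm$. The errors are summable, so the discrete Levinson theorem [BeL] gives solutions $U_k=\zeta^{\pm k}(w_\pm+o(1))$.

Recall that a nonzero solution is *subordinate* if its norm on $[0,L]$, divided by that of any independent solution, tends to $0$ as $L\to\infty$. By Gilbert–Pearson theory [GP; Te, §9.5], the set of energies with no subordinate solution is a minimal support of the absolutely continuous part of the spectral measure.

For $g$ we have $|\zeta|=1$, so $|U_k|\asymp1$ for every nonzero solution. By (13), no solution is subordinate. For $h$ we have $|\zeta|\ne1$, so the exponentially decaying solution is subordinate. Hence $\Lambda\subset\sigma_{\rm ac}(\Delta_g)$ and $\Lambda\cap\sigma_{\rm ac}(\Delta_h)=\emptyset$. ∎

### Part (2)

This is the classical divergence of the phase in long-range scattering. Choose a smooth function $\sigma$ with $\sigma=0$ for $s\le0$, with $0\le\sigma'(s)\le\min(1,\beta(1+2s))$ for $s\ge0$, and with $\sigma(s)\to\infty$. Then $\sigma'=O(1/s)$ and $\sigma=O(\log s)$ as $s\to\infty$.

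Put $\Psi(s,y)=(s+\sigma(s),y)$ and $h=(\Psi^{-1})^*g$. For $s\ge0$, at the point $\Psi(s,y)$ we have
$$\delta\le2\sigma'(s)\le2\beta(1+s+\sigma(s)),$$
so $h$ satisfies the required bound. If $W_+$ existed, then $e^{it\Delta_g}\Psi^*e^{-it\Delta_g}\phi$ would converge in norm for every $\phi\in L^2(\mathbb R)$, viewed as a function constant on $Y$.

Take $0\ne\hat\phi\in C_c^\infty(0,\infty)$ and $\hat\psi\in C_c^\infty(\mathbb R)$. We use the standard asymptotic formula
$$e^{-it\Delta_g}\phi=(2it)^{-1/2}e^{is^2/4t}\hat\phi(s/2t)+o(1)\quad\text{in }L^2(\mathbb R),$$
and the same formula for $\psi$. Substituting $s=2t\xi$ and using $\sigma=O(\log s)$, we get
$$\langle\Psi^*e^{-it\Delta_g}\phi,\,e^{-it\Delta_g}\psi\rangle_{L^2(\mathbb R)}=\int e^{i\xi\sigma(2t)}a_t(\xi)\,d\xi+o(1),$$
where
$$a_t(\xi)=e^{i\xi(\sigma(2t\xi)-\sigma(2t))}\hat\phi(\xi)\overline{\hat\psi(\xi)} .$$
The functions $a_t$ are supported in a fixed compact subset of $(0,\infty)$. They are bounded in $C^1$, because $\sigma'=O(1/s)$. Integration by parts shows that the integral is $O(1/\sigma(2t))$, which tends to $0$.

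So $e^{it\Delta_g}\Psi^*e^{-it\Delta_g}\phi$ tends weakly to $0$, while its norm is bounded below. It therefore has no norm limit. ∎
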